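\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Propo}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\di}{div}

\begin{document}

\subjclass[2020]{Primary: 35B44. Secondary: 35L76, 58J45}
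\keywords{biharmonic wave map, singularity formation, stable blow-up, plate equation}
\title[Blow-up for biharmonic wave maps]{Blow-up results for biharmonic wave maps\\ in critical and supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth biharmonic wave maps from $\R^{1+d}$ into the round sphere $\Sp^4$ can become singular in finite time in every dimension $d\geq4$. In the energy critical dimension $d=4$ the blow-up is stable among corotational maps. It occurs for an explicit ball of data in $H^4\times H^2$, at energies arbitrarily close to that of the stereographic projection, and the concentration scale vanishes linearly in time. For $d\geq5$, every nonempty compact subset of a plane of codimension four is the singular set of a solution with smooth data of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

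A map $u:I\times\R^d\to\Sp^{L-1}\subset\R^L$ is an (extrinsic) \emph{biharmonic wave map} if it is stationary for the action
\[
\frac12\int_I\int_{\R^d}|\p_tu|^2-|\Delta u|^2
\]
under variations that respect the constraint. For smooth maps this means
\begin{equation}\label{BWM}
\p_t^2u+\Delta^2u\perp T_u\Sp^{L-1}.
\end{equation}
Solutions conserve the energy
\[
E(u)=\frac12\int_{\R^d}|\p_tu|^2+|\Delta u|^2 .
\]
The rescaling $u(\nu^2t,\nu\,\cdot)$ preserves \eqref{BWM} and multiplies $E$ by $\nu^{4-d}$. Hence $d=4$ is energy critical and $d\geq5$ is supercritical.

For wave maps, the second order counterpart of \eqref{BWM}, large smooth data are known to produce singularities. Shatah \cite{Sh} found self-similar examples in the supercritical case. In the critical case, blow-up by concentration of a harmonic map was established by Krieger-Schlag-Tataru \cite{KST}, Rodnianski-Sterbenz \cite{RS} and Rapha\"el-Rodnianski \cite{RR}. The last two papers include stability within a symmetry class. For Schr\"odinger maps we refer to Merle-Rapha\"el-Rodnianski \cite{MRR} and Perelman \cite{Pe}.

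For \eqref{BWM}, Schmid \cite{S2} proved global regularity in dimensions $d\geq3$ for data that are small in the critical Besov space. In this article we show that global regularity fails for large data in the critical dimension and in all supercritical dimensions.

\subsection{The Cauchy problem and outline}
Let $d\geq4$. We write points of $\R^d$ as $(x,z)\in\R^4\times\R^{d-4}$, put $r=|x|$ and consider maps into $\Sp^4$ of the form
\begin{equation}\label{ansatz}
u=U[\theta]=\Big(\frac xr\sin\theta,\ \cos\theta\Big),\qquad \theta=\theta(t,r,z),\qquad (\theta,\theta_t)|_{t=0}=(\theta_0,\theta_1),
\end{equation}
where $\theta$ is smooth and odd in $r$. For $d=4$ there is no variable $z$, and these are the \emph{corotational} maps. The inverse stereographic projection and its dilates are static solutions. They correspond to
\[
Q_\la(r)=2\arctan(r/\la),\qquad Q=Q_1,
\]
and have energy $32\pi^2$ in $\R^4$.

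The mechanism behind our results is the following. For $r\gg\la$ we have $\pi-Q_\la\approx2\la/r$, and the field $x/r^2$ is biharmonic on $\R^4\setminus\{0\}$. Thus the tail of $Q_{\la(t)}$ solves the linear plate equation precisely if $\la''=0$. Since $x/r^2$ is not square integrable at infinity, the tail carries almost all of the inertia. This suggests that a shrinking bubble keeps its speed and collapses like $t_*-t$, far below the self-similar scale $\sqrt{t_*-t}$.

\medskip
\begin{center}\emph{Outline of the article}\end{center}
\smallskip

In Section \ref{sec:eq} we derive the equation for $\theta$ and a Bogomolny type identity for the static energy, which factorizes the linearized operator.

Section \ref{sec:four} treats $d=4$. We estimate a corrected energy of $\theta_t$ and absorb the terms that live on the bubble by a Morawetz inequality with an explicit weight. The idea of combining a first order factorization with such an inequality comes from \cite{RS,RR}. Here no refined blow-up profile is needed.

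Section \ref{sec:high} treats $d\geq5$. We construct an approximate solution to infinite order by alternating corrections on the scale of the bubble and on the self-similar scale, in the spirit of \cite{KST,Pe}. To prescribe the singular set we shift time by a function that vanishes on it, as Cazenave-Martel-Zhao \cite{CMZ} did for blow-up of ODE type. We then prove that the linearized flow grows only polynomially.

The theorems are proved in Section \ref{sec:proof}. For $d\geq5$ we solve away from the singular time by compactness, following Merle \cite{Me}. Appendix \ref{app} contains two linear model problems.

\subsection{The main results}
For odd $\phi$ we set $\|\phi\|_k=\|\frac xr\phi\|_{H^k(\R^d)}$. We call the resulting spaces $\cH^k$ and put $\cH^\infty=\bigcap_k\cH^k$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{Th}\label{main1}
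Let $d=4$. Let $\delta>0$ be sufficiently small, and let $\la_0>0$ be sufficiently small depending on $\delta$. For $r\geq0$ put
\[
\bar\theta_0=\pi+\chi(r)(Q_{\la_0}-\pi),\qquad \bar\theta_1=\chi(r/\delta)\frac{2r}{\la_0^2+r^2}.
\]
Assume that $\theta_0-\bar\theta_0,\ \theta_1-\bar\theta_1\in\cH^\infty$ and
\begin{equation}\label{ball}
\|\theta_0-\bar\theta_0\|_4+\|\theta_1-\bar\theta_1\|_2\leq\la_0 .
\end{equation}
Then the smooth solution $u=U[\theta]$ of \eqref{BWM}, \eqref{ansatz} has energy $E(u)\leq32\pi^2+C\delta^2$, and the following holds.
\begin{itemize}
\item[(i)] Its maximal time of existence satisfies $t_*\leq3\la_0$, and $\|\nabla u(t)\|_{L^\infty}\sim(t_*-t)^{-1}$.
\item[(ii)] There is $\kappa\in[\frac12,2]$ such that
\[
\frac xr\big(\theta(t)-Q_{\kappa(t_*-t)},\ \theta_t(t)\big)
\]
converges in $\dot H^2(\R^4)\times L^2(\R^4)$ as $t\to t_*$.
\end{itemize}
\end{Th}

\begin{Th}\label{main2}
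Let $d\geq5$ and let $K\subset\R^{d-4}$ be nonempty and compact. There are $t_*>0$ and a solution $u:[0,t_*)\times\R^d\to\Sp^4$ of \eqref{BWM}, with $u-(0,1)\in C^\infty([0,t_*),H^k(\R^d))$ for all $k$, such that the following holds.
\begin{itemize}
\item[(i)] The map $u$ extends smoothly to $([0,t_*]\times\R^d)\setminus(\{t_*\}\times\{0\}\times K)$.
\item[(ii)] For every $z\in K$ we have $u(t,(t_*-t)\,\cdot\,,z)\to U[Q]$ in $C^\infty_{loc}(\R^4)$ as $t\to t_*$. In particular $|\nabla u(t,0,z)|\to\infty$.
\end{itemize}
\end{Th}

Embedding $\Sp^4$ as an equator, and rescaling if $d\geq5$, we obtain the following.

\begin{Cor}
For all $d\geq4$ and $L\geq5$ there are data with $\nabla u(0),\p_tu(0)\in\bigcap_kH^k(\R^d)$ whose solution of \eqref{BWM} blows up in finite time. For $d=4$ both functions can be chosen compactly supported. For $d\geq5$ the energy can be arbitrarily small.
\end{Cor}

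Herr-Lamm-Schnaubelt \cite{HLS} constructed global weak solutions of \eqref{BWM}. Herr-Lamm-Schmid-Schnaubelt \cite{HLSS} proved local wellposedness in high regularity, together with a blow-up criterion. Large smooth solutions are global for $d=1,2$, see Fan-Ozawa \cite{FO} and Schmid \cite{S1}. To our knowledge, no singularity arising from smooth data was known before, in any dimension or for any target. Theorem \ref{main1} shows in particular that the smallness assumption in \cite[Corollary 1.2]{S2} cannot be removed.

The static corotational equation in $\R^4$ was studied by Cooper \cite{Co}, who showed that $\pm Q_\la$ are its only nontrivial smooth solutions with $\theta(0)=0$. For the biharmonic map heat flow in dimension four, \cite{Co} gives blow-up in finite or infinite time for a boundary value problem into $\Sp^4$. Liu-Yin \cite{LY} obtained finite time blow-up of that flow for certain other targets by a topological argument.

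\begin{Rem}
By Lemma \ref{bog} below, $32\pi^2$ is the least energy of a corotational map with $\theta(\infty)=\pi$. The stability in Theorem \ref{main1} refers to corotational perturbations only. For $d\geq5$ we claim neither stability nor compact support of the data.
\end{Rem}

\section{The reduced equation and the linearized operator}\label{sec:eq}

\subsection{Notation}
The relation $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Parity always refers to $r$. We put
\[
D=r\p_r,\qquad J\phi=(\phi,D\phi).
\]
Integrals without a displayed measure are taken over $r>0$ and $z$ with respect to $r^{-1}dr\,dz$, and $|\cdot|_p$ are the associated $L^p$ norms. Further
\[
\langle\phi,\varphi\rangle=\int r^4\phi\varphi,\qquad \|\phi\|=|r^2\phi|_2 .
\]
For a symmetric bilinear form we abbreviate $\mathfrak q(\phi)=\mathfrak q(\phi,\phi)$.

Let $H=\Delta-3r^{-2}=H_0+\Delta_z$, so that $\Delta(\frac xr\phi)=\frac xrH\phi$ and $r^4H_0^2=D^4-10D^2+9$. We regard $v=\phi/r$ as a function on $\R^6\times\R^{d-4}$ that is radial in the first variable $\tilde x$. Then $H(rv)=r\Delta_{\R^{d+2}}v$, and therefore $\|\phi\|_k\sim\|v\|_{H^k(\R^{d+2})}$. For $d=4$ we also have $\|H\phi\|\sim|J\phi|_2+|D^2\phi|_2$.

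With a scale $\la$ we associate
\[
R=\sqrt{r^2+\la^2},\qquad S=\sin Q_\la=\frac{2\la r}{R^2},\qquad T=-\cos Q_\la=\frac{r^2-\la^2}{R^2},\qquad Z_\la=\p_\la Q_\la=-\frac{2r}{R^2}.
\]
Then $DQ_\la=S$, $DS=-TS$ and $DT=S^2=1-T^2$.

\subsection{Local solutions}

\begin{Lemma}\label{red}
The map $U[\theta]$ solves \eqref{BWM} if and only if
\begin{equation}\label{eq}
\cP(\theta):=\theta_{tt}+H^2\theta+\cN(\theta)=0,
\end{equation}
where
\[
\cN(\theta)=-2\di(|\nabla\theta|^2\nabla\theta)+6\sin^2\theta\,\di\Big(\frac{\nabla\theta}{r^2}\Big)+\frac{3\sin2\theta}{r^2}|\nabla\theta|^2+\frac{9(\sin2\theta-2\theta)}{2r^4}.
\]
Moreover $\cN(rv)=r\,n(\tilde x,v,\nabla v,\nabla^2v)$. Here $n$ is smooth, its derivatives grow at most polynomially, and it vanishes to third order at $(v,\nabla v,\nabla^2v)=0$.
\end{Lemma}

\begin{proof}
The vector $u_{tt}+\Delta^2u$ lies in the span of $u$ and $(\frac xr\cos\theta,-\sin\theta)$. Its component along the second vector is $\theta_{tt}+\cos\theta\,H^2\sin\theta-\sin\theta\,\Delta^2\cos\theta$. Now \eqref{eq} follows from
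\[
H^2=\Delta^2-6\di(r^{-2}\nabla\,\cdot)+9r^{-4},\qquad \operatorname{Im}(e^{-i\theta}\Delta^2e^{i\theta})=\Delta^2\theta-2\di(|\nabla\theta|^2\nabla\theta).
\]
The expressions $Dv$, $v_r^2$, $r^2v_{rr}$, $v_{rr}Dv$ and $v_{rr}+5v_r/r$ are polynomials in $\tilde x,\nabla v,\nabla^2v$. Up to functions of the type claimed for $n$, the four terms of $r^{-1}\cN(rv)$ are therefore
\[
-\frac{6v^3}{r^2},\qquad \frac{6v^3}{r^2}-\frac{12v^2v_r}r,\qquad \frac{6v^3}{r^2}+\frac{12v^2v_r}r,\qquad -\frac{6v^3}{r^2}.
\]
Their sum is zero.
\end{proof}

Let $\Theta$ be smooth and odd, and for $r>0$ equal to $0$ or to $\pi$ outside a compact set. We apply the Moser inequalities to $n$ on $\{r\leq2\}$. On $\{r\geq1\}$, where $\|\cdot\|_k$ is equivalent to the scalar $H^k(\R^d)$ norm, we apply them to the formula for $\cN$. For $k\geq d$ it follows that $\phi\mapsto\cN(\Theta+\phi)-\cN(\Theta)$ is Lipschitz from bounded subsets of $\cH^{k+2}$ to $\cH^k$, with norm at most $C(\Theta,k,\|\phi\|_{d+2})\|\phi\|_{k+2}$. Likewise
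\begin{equation}\label{quad}
\|\cN(\Theta+\phi)-\cN(\Theta)-\cN'(\Theta)\phi\|_k\leq C(\Theta,k)\|\phi\|_{k+2}^2\qquad\text{if }\|\phi\|_{k+2}\leq1 .
\end{equation}
For a fixed compact set, $C(\Theta,k)$ is polynomially bounded in terms of finitely many derivatives of $\Theta$.

\begin{Lemma}\label{lwp}
For data in $(\Theta+\cH^\infty)\times\cH^\infty$, equation \eqref{eq} has a unique maximal solution with $\theta-\Theta\in C^\infty([0,t_*),\cH^\infty)$. On bounded time intervals, all higher norms are controlled by the data and the $\cH^{d+2}\times\cH^d$ norm. If $t_*<\infty$, then $\|\nabla u(t)\|_{L^\infty}+\|u_t(t)\|_{L^\infty}$ is unbounded for $u=U[\theta]$.
\end{Lemma}

\begin{proof}
The free plate equation generates a group on $H^{k+2}\times H^k(\R^{d+2})$. Thus the first two claims follow from the estimates above, by contraction and Gronwall's inequality.

For the last claim we use \cite[Theorem 1.1]{HLSS}. It states that for integers $k>\lfloor d/2\rfloor+2$, data with $(\nabla u(0),u_t(0))\in H^{k-1}\times H^{k-2}$ have a unique maximal solution of \eqref{BWM} with $u-u(0)\in CH^k\cap C^1H^{k-2}$, and that $\int\|\nabla u\|_{L^\infty}^{2k}+\|u_t\|_{L^\infty}^{2k}\,dt=\infty$ if its lifespan is finite. So if $\nabla u$ and $u_t$ were bounded, all their Sobolev norms would stay bounded on $[0,t_*)$. Writing $u=(u',u^5)$, we have $\frac xr\theta_t=u^5u'_t-u'u^5_t$. Hence $\theta_t$ and $\theta-\Theta$ would be bounded in every $\cH^k$, which contradicts maximality.
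\end{proof}

\subsection{The static energy}
The expression $\cP(\theta)-\theta_{tt}$ is the gradient, with respect to $\langle\cdot,\cdot\rangle$, of
\begin{align}\label{W}
W(\theta)&=\frac12\int r^4\big((\Delta\theta)^2+|\nabla\theta|^4\big)+6r^2|\nabla\sin\theta|^2+9\sin^2\theta\\
&=\int\frac12(D^2\theta)^2+r^2|D\nabla_z\theta|^2+\frac12r^4(\Delta_z\theta)^2+\Phi(\theta,D\theta,r\nabla_z\theta),\notag
\end{align}
where
\[
2\Phi(\theta,p,q)=(p^2+|q|^2)^2+4p^2+6\cos^2\theta\,(p^2+|q|^2)+9\sin^2\theta .
\]
We separate the $z$-derivatives and write $\cP(\theta)=\theta_{tt}+r^{-4}\cE(\theta)+\cZ(\theta)$ with
\begin{align}
\cE(\theta)&=D^4\theta-\big(6(D\theta)^2+4+6\cos^2\theta\big)D^2\theta+\big(6(D\theta)^2+9\big)\sin\theta\cos\theta,\label{calE}\\
\cZ(\theta)&=2H_0\Delta_z\theta+\Delta_z^2\theta-2r^{-3}\p_r(r^3|\nabla_z\theta|^2\theta_r)\label{calZ}\\
&\quad-2\di_z\big((\theta_r^2+|\nabla_z\theta|^2)\nabla_z\theta\big)+6r^{-2}\sin\theta\,\di_z(\sin\theta\,\nabla_z\theta).\notag
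\end{align}
The equation $\cE(\theta)=0$ is the ODE of \cite{Co}. Direct substitution gives $\cE(Q_\la)=0$ and
\begin{equation}\label{L}
\cL_\la:=\cE'(Q_\la)=r^4H_0^2-24S^4 .
\end{equation}
In the rest of this section $d=4$. Then $E(U[\theta])=2\pi^2(\frac12\|\theta_t\|^2+W(\theta))$.

\begin{Lemma}\label{bog}
Let $\theta$ be smooth with $\theta-Q\in H^2(dr/r)$, derivatives being taken with $D$. Put $g=D\theta-\sin\theta$. Then
\begin{equation}\label{bogid}
W(\theta)=16+\frac12\int(Dg)^2+\big(9+4\sin^2\theta+5g\sin\theta+g^2\big)g^2\ \geq\ 16+\frac12|Jg|_2^2 .
\end{equation}
With $h=-D^2g+(9+4\sin^2\theta+\frac{15}2g\sin\theta+2g^2)g$ we have
\begin{equation}\label{Eh}
\cE(\theta)=-(D+\cos\theta)h+\cos\theta\,\big(4g^2\sin\theta+\tfrac52g^3\big).
\end{equation}
Moreover
\begin{equation}\label{fact}
\cL_\la=A^*BA,\qquad A=D+T,\quad A^*=-D+T,\quad B=-D^2+9+4S^2 .
\end{equation}
\end{Lemma}

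\begin{proof}
Let $p=D\theta$, $s=\sin\theta$ and $c=\cos\theta$. Since $(Dp)^2=(Dg)^2+D(cp^2)+sp^3-c^2p^2$, we have
\[
(Dp)^2+2\Phi(\theta,p,0)=(Dg)^2+\big(9+p(p+3s)\big)g^2+D(cp^2)+(18s-3s^3)p .
\]
The last term integrates to $32$. Also $p(p+3s)=4s^2+5sg+g^2$, and this is at least $-\frac94$. This proves \eqref{bogid}. Its first variation is \eqref{Eh}, and its second variation at $Q_\la$, where $g=0$, is \eqref{fact}.
\end{proof}

We put $\mathfrak b(G)=\int(DG)^2+(9+4S^2)G^2$, so that $W''(Q_\la)(\phi,\varphi)=\mathfrak b(A\phi,A\varphi)$. The kernel of $A$ is spanned by $S=-\la Z_\la$. Fix $0\leq\zeta\in C_c^\infty((1,2))$ with $\int\zeta=1$ and set
\[
\zeta_\la=\zeta(r/\la),\qquad m_0=y^3(1+y^2)^{-7/4},\quad y=r/\la .
\]

\begin{Lemma}\label{invA}
Let $\la=1$, and let $\|\phi\|_Y$ be one of $|\phi|_2$, $|\phi|_\infty$, $|R^{-2}\phi|_\infty$. Then
\[
\|J\phi\|_Y\lesssim\|A\phi\|_Y+\Big|\int\phi\zeta\Big|,\qquad \int S^4\phi^2\lesssim\int m_0(A\phi)^2+\Big|\int\phi\zeta\Big|^2 .
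\]
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{voc}
\phi(r)=\phi(1)S(r)+\int_1^r\frac{S(r)}{S(r')}A\phi(r')\frac{dr'}{r'},
\end{equation}
and the kernel is at most $2e^{-|\log(r/r')|}$. Testing with $\zeta$ bounds $\phi(1)$. Together with $D\phi=A\phi-T\phi$ this gives the first estimate. By Cauchy-Schwarz, the integral in \eqref{voc} is $O(m_0(r)^{-1/2}|m_0^{1/2}A\phi|_2)$. Since $\int S^4/m_0<\infty$, the second estimate follows.
\end{proof}

\section{Energy estimates in dimension four}\label{sec:four}

In this section $d=4$, and $\theta$ is a solution from Lemma \ref{lwp} with $\theta(t,\infty)=\pi$ and
\begin{equation}\label{near}
\tfrac12\|\theta_t\|^2+W(\theta)\leq16+\delta^2,
\end{equation}
where $\delta$ is small. All implicit constants are absolute.

\subsection{Modulation}

\begin{Lemma}\label{mod}
There is a unique $\la(t)>0$ such that $\psi=\theta-Q_\la$ satisfies $\int\psi\zeta_\la=0$. It is smooth in $t$, and pointwise
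\[
|g|\lesssim\min(\delta,\,r^2\|\theta_{tt}\|),\qquad |J\psi|\lesssim\min(\delta,\,R^2\|\theta_{tt}\|).
\]
\end{Lemma}

\begin{proof}
By \eqref{bogid} we have $|g|_\infty\lesssim\delta$. For any choice of the scale,
\begin{equation}\label{Apsi}
A\psi=g+O(\psi^2).
\end{equation}
First choose $\la_1$ with $\theta(\la_1)=\pi/2$. Then \eqref{voc}, \eqref{Apsi} and a continuity argument on growing intervals around $\la_1$ give $|J(\theta-Q_{\la_1})|_\infty\lesssim\delta$. As a function of $\log\la$, the integral $\int\theta\zeta_\la$ is thus $O(\delta)$-close in $C^1$ to $\int Q_{\la_1}\zeta_\la$, which has positive derivative. Hence it takes the value $\int Q\zeta$ exactly once, namely at some $\la=\la_1(1+O(\delta))$. This gives $|J\psi|\lesssim\delta$, and $\la$ is smooth by the implicit function theorem.

Let $\tilde g=r^{-2}g$ and $\tilde h=r^{-2}h$. Both lie in $H^1(dr/r)$, because $g=O(r^3)$ at the origin. By \eqref{Eh},
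\[
(D+2+\cos\theta)\tilde h=r^2\theta_{tt}+O(\delta|\tilde g|).
\]
Testing with $\tilde h$ yields $|\tilde h|_2\leq\|\theta_{tt}\|+C\delta|\tilde g|_2$. On the other hand
\[
\int\tilde h\tilde g=\int(D\tilde g)^2+\big(5+4\sin^2\theta+O(\delta)\big)\tilde g^2 .
\]
Hence $|\tilde g|_\infty\lesssim|J\tilde g|_2\lesssim\|\theta_{tt}\|$. Lemma \ref{invA} and \eqref{Apsi} now give $|R^{-2}J\psi|_\infty\lesssim\|\theta_{tt}\|+\delta|R^{-2}\psi|_\infty$, and the last term is absorbed.
\end{proof}

We write $Z=Z_\la$ and
\[
w=\theta_t=\la'Z+\eta,\qquad \eta=\psi_t,\qquad G=Aw=A\eta .
\]
The function $w$ solves the linearized equation
\begin{equation}\label{weq}
\langle w_{tt},\varphi\rangle=-W''(\theta)(w,\varphi)=-\mathfrak b(G,A\varphi)-\mathfrak k(w,\varphi),\qquad |\mathfrak k(w,\varphi)|\lesssim\int|J\psi||Jw||J\varphi|,
\end{equation}
where $\mathfrak k=W''(\theta)-W''(Q_\la)$. We measure $w$ by a global norm and a local energy,
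\[
N=1+\|w_t\|+|JG|_2,\qquad \cD=\int m_0\big(r^4w_t^2+|JG|^2\big).
\]
In the next three lemmas we assume
\begin{equation}\label{boot}
\la\leq\tfrac12,\qquad \tfrac12\leq-\la'\leq2,\qquad N\leq\la^{-1/4}.
\end{equation}

\begin{Lemma}\label{basic}
We have $\|\nabla u\|_{L^\infty}\sim\la^{-1}$ and
\[
|J\eta|_2+|D^2\eta|_2+|J\eta|_\infty\lesssim N,\qquad |Jw|_2+|Jw|_\infty\lesssim\la^{-1},\qquad \int S^4\eta^2+(\la\la'')^2\lesssim1+\cD .
\]
\end{Lemma}

\begin{proof}
Since $\int\theta\zeta_\la$ is constant in time,
\begin{equation}\label{lap}
\int w\zeta_\la+\frac{\la'}\la\int D\theta\,\zeta_\la=0 .
\end{equation}
Thus $\int\eta\zeta_\la=-\frac{\la'}\la\int D\psi\,\zeta_\la=O(\la N)$. Lemma \ref{invA} gives all bounds for $\eta$, and those for $w$ follow. Differentiating \eqref{lap} once more, we get
\[
\int w_t\zeta_\la+2\frac{\la'}\la\int Dw\,\zeta_\la+\Big(\frac{\la'}\la\Big)^2\int D^2\theta\,\zeta_\la+\Big(\frac{\la'}\la\Big)'\int D\theta\,\zeta_\la=0 .
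\]
The first term is $O(\la^{-2}\cD^{1/2})$, the next two are $O(\la^{-2})$, and $\int D\theta\,\zeta_\la\sim1$. This bounds $\la''$.

Finally $r^2|\nabla u|^2=(D\theta)^2+3\sin^2\theta$. This is bounded, and it is comparable to $1$ at $r=\la$. For $r\leq\la$ we have $|\theta|\leq2$ and
\[
D\Big(\frac{\tan(\theta/2)}r\Big)=\frac{g}{2r\cos^2(\theta/2)}=O(rN).
\]
Therefore $|\theta|+|D\theta|\lesssim r/\la$ in that region.
\end{proof}

\subsection{Energy and Morawetz inequalities}
Let $Z_2=\p_\la^2Q_\la=4\la r/R^4$.

\begin{Lemma}\label{energy}
The functional $\cF=\|w_t\|^2+W''(\theta)(w,w)-3\la'^2\langle Z_2,w_t\rangle$ satisfies
\[
C^{-1}N^2-C|\log\la|^2\leq\cF\leq C(N^2+|\log\la|^2),\qquad \cF'\leq C\la^{-1}(N+\cD).
\]
\end{Lemma}

\begin{proof}
We have $|JZ|\lesssim r/R^2$, $|JZ_2|\lesssim\la r/R^4$ and $\|Z_2\|+\la\|\p_\la Z_2\|\lesssim1$. By Lemmas \ref{mod} and \ref{basic},
\[
|\mathfrak k(w,w)|\lesssim\int\min(1,NR^2)\frac{r^2}{R^4}+\delta N^2\lesssim N|\log\la|+\delta N^2 .
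\]
This proves the first claim.

By \eqref{weq}, the derivative of the first two terms of $\cF$ is $W'''(\theta)(w,w,w)$. Replacing $\theta$ by $Q_\la$ in this expression costs at most
\[
\int|J\psi||Jw|^3\lesssim N\int\frac{r^3}{R^4}+N^3\lesssim\frac N\la .
\]
We differentiate the identity $W''(Q_\la)(Z,\cdot)=0$ and formula \eqref{L} with respect to $\la$. At $Q_\la$ this gives
\[
W'''(Z,Z,\varphi)=-W''(Z_2,\varphi),\qquad W'''(Z,\eta,\eta)=-24\int\p_\la(S^4)\eta^2 .
\]
In particular $W'''(Z,Z,Z)=0$. Also $|W'''(\eta,\eta,\eta)|\lesssim N^3$. Expanding $w=\la'Z+\eta$ and using Lemma \ref{basic} and \eqref{weq}, we obtain
\[
W'''(\theta)(w,w,w)=3\la'^2\big(\langle w_{tt},Z_2\rangle+\mathfrak k(w,Z_2)\big)+O\big(\la^{-1}(N+\cD)\big).
\]
Here $|\mathfrak k(w,Z_2)|\lesssim N|Jw|_\infty\int S\lesssim N/\la$.

The term with $w_{tt}$ cancels against the derivative of the last term of $\cF$. What remains of that derivative is bounded by $C|\la''||\langle Z_2,w_t\rangle|+CN/\la$. Since $\int r^4Z_2^2/m_0\lesssim1$, we have $|\langle Z_2,w_t\rangle|\lesssim\cD^{1/2}$. The bound for $\la''$ in Lemma \ref{basic} completes the proof.
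\end{proof}

\begin{Lemma}[Morawetz inequality]\label{mor}
Let $m=m_0\chi(r/\sqrt\la)$ and $M=\langle w_t,mG\rangle$. There is $c>0$ such that
\[
|M|\lesssim\la N,\qquad M'\leq-c\,\cD+CN .
\]
\end{Lemma}

\begin{proof}
We have $r^2(m+\la|m_t|)\lesssim\la^{5/4}$, so $|M|\lesssim\la^{5/4}N^2\leq\la N$. By \eqref{weq},
\[
M'=-\mathfrak b(G,A(mG))+\langle w_t,mAw_t\rangle-\mathfrak k(w,mG)+\langle w_t,m_tG+mT_tw\rangle .
\]
Since $r^2|T_t|\lesssim\la$, the last term is $O(\la^{1/4}N^2+N)=O(N)$. Further
\[
|\mathfrak k(w,mG)|\lesssim N\int_{r\leq2\sqrt\la}(r+R^2|J\eta|)|JG|\lesssim N^2(\sqrt\la+\la N)\lesssim N .
\]
For the two main terms, integration by parts gives
\begin{align*}
-\langle w_t,mAw_t\rangle&=\int\big(2m+\tfrac12Dm-Tm\big)r^4w_t^2,\\
\mathfrak b(G,A(mG))&=\int\big(\tfrac32Dm+Tm\big)(DG)^2+D(Dm+Tm)\,G\,DG\\
&\qquad+\int\Big(\big(\tfrac12Dm+Tm\big)(9+4S^2)+4S^2Tm\Big)G^2 .
\end{align*}
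On the right hand sides we may replace $m$ by $m_0$ at the cost of $O(\la^{1/4}N^2)=O(N)$, because $m_0\lesssim\la^{1/4}$ for $r\geq\sqrt\la$. Now $Dm_0=(\frac54-\frac74T)m_0$. The weight in the first integral becomes $\frac18(21-15T)m_0\geq\frac34m_0$. The second expression becomes $\int m_0\big(c_1(DG)^2+c_2G\,DG+c_3G^2\big)$, where
\[
8c_1=15-13T,\qquad 16c_2=13-50T+33T^2,\qquad 8c_3=65+45T-20T^2-36T^3 .
\]
For $|T|\leq1$ we have $c_1\geq\frac14$, $|c_2|\leq6$ and
\[
8c_3=65-20T^2+9T+36T(1-T^2)\geq65-20-9-14=22 .
\]
Moreover $|c_2|\leq\frac74c_1$, since
\[
56c_1-32c_2=79+9T-66T^2\geq4,\qquad 56c_1+32c_2=131-191T+66T^2\geq6 .
\]
Hence $4c_1c_3-c_2^2\geq11c_1-\frac{21}2c_1\geq\frac18$, and the quadratic form is uniformly positive definite.
\end{proof}

\begin{Propo}\label{trap}
Assume \eqref{near}. Suppose that $\la(0)$ is sufficiently small, $|\la'(0)+1|\leq\frac14$ and $N(0)\leq\la(0)^{-1/8}$. Then \eqref{boot} holds on $[0,t_*)$, and
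\begin{equation}\label{speed}
|\la'(t_2)-\la'(t_1)|\lesssim\la(t_1)^{1/4},\qquad 0\leq t_1\leq t_2<t_* .
\end{equation}
\end{Propo}

\begin{proof}
We argue on an interval starting at $0$ on which \eqref{boot} holds. For a large absolute constant $C_1$, Lemmas \ref{energy} and \ref{mor} give
\[
\big(\cF+C_1M/\la\big)'\leq CN/\la\leq C\la^{-5/4}.
\]
We integrate, using $-\la'\geq\frac12$ and $|M|/\la\lesssim N$. This yields $N^2\lesssim N(0)^2+\la^{-1/4}$, and so $N\lesssim\la^{-1/8}$.

The speed $\la'$ can be read off from the tail of $w$. For $r\sim\sqrt\la$ we have
\[
rw=-2\la'r^2/R^2+r\eta=-2\la'+O(\la^{1/4}).
\]
Hence $\ell=\int rw\,\zeta_{\sqrt\la}$ equals $-2\la'+O(\la^{1/4})$. Since $\int D\zeta_{\sqrt\la}=0$, we also have
\[
\ell'=\int rw_t\,\zeta_{\sqrt\la}-\frac{\la'}{2\la}\int rw\,D\zeta_{\sqrt\la}=O(\la^{-1/2}N)+O(\la^{-3/4})=O(\la^{-3/4}).
\]
Integration gives \eqref{speed}. If $\la(0)$ is small, all inequalities in \eqref{boot} are therefore strict, and by continuity they persist up to $t_*$.
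\end{proof}

\section{Approximate solutions and linear estimates in higher dimensions}\label{sec:high}

Let $d\geq5$. We reverse time, so that the singularity lies at $t=0$ and the solution lives on $t>0$. Choose a smooth $f_0:\R^{d-4}\to[0,1]$ that has zero set $K$ and equals $1$ outside a compact set. Then $f=e^{-1/f_0}$ is smooth, vanishes exactly on $K$, and satisfies
\begin{equation}\label{f}
|\p_z^\alpha f|\leq C_{\alpha,\eps}f^{1-\eps}\qquad\text{for all }\alpha\text{ and }0<\eps<1 .
\end{equation}
We use $s=t+f(z)$ as a new time variable. The leading term of the solution will be $Q_s$.

\subsection{Function spaces}
In this and the next subsection we put
\[
R=\sqrt{r^2+s^2},\qquad \sigma=\sqrt{r^2+s},\qquad \chi_0=\chi(r^2/s^2),\qquad \chi_1=\chi(r^2/s).
\]
We work on the set of $(s,r,z)\in[0,\infty)\times\R\times\R^{d-4}$ with $0<\sigma\leq1$. There $\sigma^2\lesssim R\leq\sigma$.

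\begin{Def}
The space $\cA^{\mu,\gamma}$ consists of the smooth functions $F$ on this set such that
\[
|\p_s^j\p_r^i\p_z^\alpha F|\leq C_{i,j,\alpha,\eps}\,\sigma^{\mu-2j-\eps}R^{\gamma-i}\qquad\text{for all }i,j,\alpha\text{ and all }\eps>0 .
\]
\end{Def}

Note that such functions are smooth up to $s=0$ where $r\neq0$. The exponents add under multiplication, $D$ preserves each space, and
\[
\cA^{\mu,\gamma}\subset\cA^{\mu+1,\gamma-1}\cap\cA^{\mu-2,\gamma+1}.
\]
For functions supported where $r^2\gtrsim s$ only $\mu+\gamma$ matters, and for functions supported where $|r|\lesssim s$ only $\mu+2\gamma$ matters. An element that vanishes for small $\sigma$ lies in every space. The space $\cA^{0,0}$ contains $\chi_0,\chi_1,Q_s$ and is preserved by composition with functions whose derivatives of all orders are bounded on the relevant range. Taylor's formula on $|r|\leq s$ shows that
\begin{equation}\label{divide}
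F\text{ smooth and }r^4F\in\cA^{\mu,\gamma+4}\quad\Longrightarrow\quad F\in\cA^{\mu,\gamma}.
\end{equation}

Let $\tilde\cP$ and $\tilde\cZ$ arise from $\cP$ and $\cZ$ by replacing $\p_t$ with $\p_s$ and $\nabla_z$ with
\[
\tilde\nabla=\nabla_z+\chi(f/\sigma^2)\,\nabla f\,\p_s .
\]
Where $s\geq f(z)$, the operator $\tilde\cP$ is just $\cP$ in the new coordinates. By \eqref{f}, the coefficient of $\p_s$ lies in $\cA^{2,0}$, so $\tilde\nabla$ preserves each $\cA^{\mu,\gamma}$. By Lemma \ref{red} and parity in \eqref{calZ}, $\tilde\cP$ maps smooth odd functions to smooth odd functions. Moreover $r^2\tilde\cZ(\theta)$ is a polynomial in $r^2$, $\sin\theta$, $\cos\theta$ and derivatives of $\theta$ formed with $D$ and $\tilde\nabla$. In particular
\begin{equation}\label{start}
\tilde\cP(Q_s)=4sr/R^4+\tilde\cZ(Q_s)\in\cA^{0,-2}.
\end{equation}

\begin{Def}
A pair $(a,\psi)$ has \emph{order} $\mu\geq0$ if $\psi\in\cA^{\mu,2}$ is odd and $a=a(s,z)$ satisfies
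\begin{equation}\label{aord}
|\p_s^j\p_z^\alpha a|\leq C_{j,\alpha,\eps}\,s^{(\mu+3)/2-j-\eps}\qquad\text{for }0<s\leq1\text{ and all }j,\alpha\text{ and }\eps>0 .
\end{equation}
It is \emph{admissible} if it has order $0$ and $|a|\leq s/2$. In that case we put $\theta[a,\psi]=Q_{s+\chi_1a}+\psi\in\cA^{0,0}$.
\end{Def}

\subsection{The approximate solution}
The model for the linearization of $\tilde\cP$ is
\[
\mathbf P=\p_s^2+r^{-4}\cL_s=\p_s^2+H_0^2-V,\qquad V=384s^4/R^8\in\cA^{8,-8}.
\]
We abbreviate $\mathbf P[a,\psi]=\mathbf P(\chi_1aZ_s+\psi)$. If $(a,\psi)$ has order $\mu$, then $\chi_1aZ_s\in\cA^{\mu+3,-1}$, and $\cL_s$ annihilates this function outside $s\leq r^2\leq2s$. Therefore
\begin{equation}\label{Pmap}
\mathbf P[a,\psi]\in\cA^{\mu,-2}.
\end{equation}

\begin{Lemma}\label{linearize}
Let $(a,\psi)$ and $(a+\dot a,\psi+\dot\psi)$ be admissible, and let $(\dot a,\dot\psi)$ have order $\mu$. Then
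\[
\tilde\cP(\theta[a+\dot a,\psi+\dot\psi])-\tilde\cP(\theta[a,\psi])-\mathbf P[\dot a,\dot\psi]\in\cA^{\mu+1,-2}.
\]
\end{Lemma}

\begin{proof}
Admissible pairs form a convex set, and the bounds below are uniform along a segment. By \eqref{divide} it thus suffices to prove $r^4(\tilde\cP'(\theta)\phi-\mathbf P\phi_0)\in\cA^{\mu+1,2}$, where
\[
\theta=\theta[a,\psi],\qquad l=s+\chi_1a,\qquad \phi=\chi_1\dot aZ_l+\dot\psi,\qquad \phi_0=\chi_1\dot aZ_s+\dot\psi .
\]
We have $Q_l-Q_s\in\cA^{3,-1}\subset\cA^{1,0}$, $Z_l-Z_s\in\cA^{5,-3}$ and $\phi\in\cA^{\mu+1,0}$. By \eqref{calE}, for $\vartheta_1,\vartheta_2\in\cA^{0,0}$ the operator $\cE'(\vartheta_1)-\cE'(\vartheta_2)$ has the form $\sum_{i\leq2}c_iD^i$, with coefficients in the same space as $\vartheta_1-\vartheta_2$. The difference to be estimated is the sum of
\begin{align*}
r^4\p_s^2(\phi-\phi_0)&\in\cA^{\mu+4,1}\subset\cA^{\mu+2,2},\\
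(\cE'(\theta)-\cE'(Q_l))\phi+r^4\tilde\cZ'(\theta)\phi&\in\cA^{\mu+1,2},\\
(\cE'(Q_l)-\cL_s)\dot\psi&\in\cA^{\mu+1,2},\\
\cE'(Q_l)(\chi_1\dot aZ_l)-\cL_s(\chi_1\dot aZ_s)&\in\cA^{\mu+4,-1}.
\end{align*}
For $r^2<s$ the scale $l$ does not depend on $r$, and both terms in the last line vanish. So that line lies in $\cA^{\mu+1,2}$ as well.
\end{proof}

\begin{Lemma}\label{param}
For every odd $F\in\cA^{\mu,-2}$ with $\mu\geq0$, there is a pair $(a,\psi)$ of order $\mu$ such that $\mathbf P[a,\psi]-F\in\cA^{\mu+1,-2}$.
\end{Lemma}

\begin{proof}
Only small values of $\sigma$ matter. Lemma \ref{outer} provides $a$ as in \eqref{aord} and a function $e$ such that
\[
(\p_s^2+H_0^2)(-2\chi_1a/r+e)=F\qquad\text{for }r>0 .
\]
By the bounds stated there, the odd extension $\psi_1$ of $(1-\chi_0)e$ lies in $\cA^{\mu,2}$. Let $F_1=\mathbf P[a,\psi_1]-F$. On $|r|\leq4s$, by \eqref{Pmap}, it obeys the bounds of $\cA^{\mu+8,-6}$. On $r\geq2s$ we have
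\[
F_1=-Ve+\p_s^2\big(\chi_1a(Z_s+2/r)\big)+\Big\{H_0^2\big(\chi_1a(Z_s+2/r)\big)-V\chi_1aZ_s\Big\}.
\]
In this region $Z_s+2/r=2s^2/(rR^2)$ obeys the bounds of $\cA^{4,-3}$. So the first term obeys those of $\cA^{\mu+8,-6}$, and the second those of $\cA^{\mu+3,-3}\subset\cA^{\mu+1,-2}$. Since $\cL_sZ_s=0$ and $H_0^2r^{-1}=0$, the term in braces is supported in $s\leq r^2\leq2s$, and it lies in $\cA^{\mu+2,-2}$. Altogether, there is an odd $F_2\in\cA^{\mu+8,-6}$ with $F_1-F_2\in\cA^{\mu+1,-2}$.

In the variable $y=r/s$, the function $s^4\chi_1F_2$ is a symbol of order $-6$ whose seminorms are $O(s^{\mu/2+2-\eps})$. The same holds after applying $\p_z$ and $s\p_s$, at fixed $y$, any number of times. Lemma \ref{inner} gives an odd solution of $r^{-4}\cL_se_2=\chi_1F_2$ that is a symbol of order $1$ in $y$, with the same bounds. Thus
\[
\psi_2=\chi_1e_2\in\cA^{\mu+2,1}\subset\cA^{\mu,2}.
\]
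We have $\p_s^2\psi_2\in\cA^{\mu-2,1}\subset\cA^{\mu+1,-2}$. The function $r^{-4}\cL_s\psi_2-F_2\in\cA^{\mu+2,-3}$ is supported in $r^2\geq s$, so it lies in $\cA^{\mu+1,-2}$ too. The pair $(a,\psi_1-\psi_2)$ has the required property.
\end{proof}

Let $\Sigma=\{t=0,\ r=0,\ z\in K\}$.

\begin{Propo}\label{approx}
There are a function $\Theta(t,r,z)$, smooth on $\{0\leq t\leq\frac12\}\setminus\Sigma$, odd and compactly supported, and a smooth function $\la(t,z)$ on $0<t\leq\frac12$, with the following properties.
\begin{itemize}
\item[(a)] Each derivative of $\Theta$ is $O(t^{-C})$ for some $C$. Each derivative of $\cP(\Theta)$ is $O(t^M)$ for all $M$.
\item[(b)] We have $t/2\leq\la\leq2$ and $|\p_t^j\p_z^\alpha\la|\lesssim t^{-j-|\alpha|/8}\la$.
\item[(c)] For $j=0,1$ and $r>0$,
\[
|(t\p_t)^jJ(\Theta-Q_\la)|\lesssim\min\big(1,\ t^{-1/4}r\sqrt{r^2+\la^2}\big),\qquad |(t\p_t)^j\,r\nabla_z\Theta|\lesssim\min(1,\ t^{-1/8}r).
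\]
\item[(d)] For $z\in K$ we have $\Theta(t,t\,\cdot,z)\to Q$ in $C^\infty_{loc}(\R)$ as $t\to0$.
\end{itemize}
\end{Propo}

\begin{proof}
Starting from \eqref{start}, Lemmas \ref{linearize} and \ref{param} produce pairs $(a_j,\psi_j)$ of order $j=0,1,\dots$ such that
\[
\tilde\cP\Big(\theta\Big[\sum_{j<\mu}a_j,\sum_{j<\mu}\psi_j\Big]\Big)\in\cA^{\mu,-2},\qquad \mu=0,1,2,\dots
\]
At each step we cut $a_j$ off to small $s$, so that $|a_j|\leq2^{-j-2}s$ and the partial sums stay admissible. Now put $a=\sum\chi(s/s_j)a_j$ and $\psi=\sum\chi(\sigma^2/s_j)\psi_j$, where $s_j\to0$ sufficiently fast, as in Borel's lemma. Then $(a,\psi)$ is admissible and differs from the $\mu$-th partial sum by a pair of order $\mu$. By Lemma \ref{linearize} and \eqref{Pmap}, we have $\tilde\cP(\theta[a,\psi])\in\cA^{\mu,-2}$ for every $\mu$.

We substitute $s=t+f(z)$ and put $\Theta_1=\chi(8\sigma^2)\theta[a,\psi]$. This has compact support, because $f=1/e>1/4$ for large $z$. Call a smooth function on $\{0\leq t\leq\frac12\}\setminus\Sigma$ \emph{flat} if all its derivatives are $O(\sigma^M)$ for all $M$. Then $\cP(\Theta_1)$ is flat. The derivatives of $\Theta_1$ grow polynomially in $1/\sigma$. So if we add to $\Theta_1$ a flat odd function of compact support, then $\cP$ changes by a flat function.

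Away from $\Sigma$ and for $j\geq2$ we have
\[
\cP(\theta+t^jc(r,z))=\cP(\theta)+j(j-1)t^{j-2}c+O(t^j).
\]
Hence there are odd functions $c_j(r,z)$, determined recursively, such that $\Theta_1+\sum_{j\geq2}t^jc_j$ solves \eqref{eq} as a formal series in $t$. They are supported in a fixed compact set, and their derivatives are $O((r^2+f)^M)$ for all $M$. Since $r^2+f\leq\sigma^2$, the sum $\Theta_2=\sum\chi(t/t_j)t^jc_j$ is flat if $t_j\to0$ sufficiently fast. We define
\[
\Theta=\Theta_1+\Theta_2,\qquad \la=s+a(s,z).
\]
Then $\cP(\Theta)$ has bounded derivatives and vanishes to infinite order on $\{t=0\}\setminus\Sigma$. Taylor's formula and $\sigma^2\geq t$ give (a).

Property (b) follows from \eqref{f}, \eqref{aord} and $s\geq\max(t,f)$. For (c) we write
\[
\Theta-Q_\la=\chi(8\sigma^2)(Q_{s+\chi_1a}-Q_{s+a})+\big(\chi(8\sigma^2)\psi+\Theta_2\big)-(1-\chi(8\sigma^2))Q_\la .
\]
The first term is supported in $r^2\geq s$ and is $O(s^{3/2-\eps}/r)$. The second is odd and obeys the bounds of $\cA^{0,2}$, so it is $O(\min(1,s^{-\eps}rR))$. The third is supported where $R\gtrsim1$ and is $O(\min(1,r))$. These bounds persist under $D$ and $t\p_t$. Also $(t\p_t)^j\nabla_z\Theta=O(\sigma^{-\eps})$ on a compact set, and $\max(r,\sqrt t)\leq\sigma$. This proves (c). For $z\in K$ we have $s=t$, and (d) follows from \eqref{aord} and $\psi\in\cA^{0,2}$.
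\end{proof}

\subsection{Linear estimates}
From now on $R,S,T,A,\mathfrak b$ refer to the function $\la(t,z)$ of Proposition \ref{approx}. On the bubble, the potential in $\cP'(\Theta)$ can be as large as $t^{-4}$, so a direct energy estimate would lose a factor $e^{C/t}$. The factorization \eqref{fact} reduces this to a power of $t$.

\begin{Propo}\label{linear}
There is $t_0>0$, and for every $k$ a constant $C_k$, such that the following holds. Let $0<t_1<t_2\leq t_0$ and $M\geq C_k$. Suppose that $\phi\in C^\infty([t_1,t_2],\cH^\infty)$ has zero Cauchy data at $t_1$, and that $F=\cP'(\Theta)\phi$ satisfies $\|F(t)\|_k\leq t^M$. Then
\[
Y_k:=\|\phi(t)\|_{k+2}+\|\phi_t(t)\|_k\leq C_kt^{M-C_k},\qquad t_1\leq t\leq t_2 .
\]
\end{Propo}

\begin{proof}
Let $G=A\phi$ and
\begin{align*}
X^2&=|JG|_2^2+|rJ\nabla_z\phi|_2^2+\|\Delta_z\phi\|^2+t^{-2}\|\phi\|^2,\\
X_1(\phi)^2&=t^{-1/2}\int rR|J\phi|^2+|rJ\nabla_z\phi|_2^2+\|\Delta_z\phi\|^2 .
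\end{align*}

\emph{Step 1: $X_1(\phi)\lesssim X$.} The weight $\omega=rR^2/\la\geq rR$ satisfies $D\omega=(2+T)\omega$. Hence
\[
\int\omega\,\varphi\,A\varphi=-\int(1-T/2)\,\omega\varphi^2,\qquad\text{and so}\qquad\int\omega|J\varphi|^2\lesssim\int\omega(A\varphi)^2 .
\]
We apply this to $\varphi=\chi(r^2/t)\phi$. On its support we have $\omega\lesssim\sqrt t\,(t/\la+\la)\lesssim\sqrt t$ and $|A\varphi|\lesssim|G|+t^{-1}r^2|\phi|$. This settles the region $r^2\leq t$.

For $r^2\geq t$ we have $rR\lesssim t^{-1/2}r^2$ and $r^2|J\phi|^2\lesssim r^2G^2+t^{-1}r^4\phi^2$. It remains to note that
\[
\int r^2G^2=\int\phi\,A^*(r^2G)\lesssim\|\phi\|\,|JG|_2\leq tX^2 .
\]

\emph{Step 2: coercivity.} By \eqref{W}, and by \eqref{fact} at each fixed $z$, the form $\mathfrak q=W''(\Theta)$ splits as $\mathfrak q(\phi)=\mathfrak b(G)+\mathfrak z(\phi)+\mathfrak r(\phi)$, where
\begin{align*}
\mathfrak z(\phi)&=\int2r^2|D\nabla_z\phi|^2+r^4(\Delta_z\phi)^2+r^2\Phi_{qq}[\nabla_z\phi,\nabla_z\phi],\\
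\mathfrak r(\phi)&=\int\kappa_0[J\phi,J\phi]+2\kappa_1[J\phi,r\nabla_z\phi].
\end{align*}
Here $\Phi_{qq}$ and $\kappa_1$ are the $q$-block and the mixed block of $\Phi''(\Theta,D\Theta,r\nabla_z\Theta)$. The matrix $\kappa_0$ is its $(\theta,p)$-block minus that of $\Phi''(Q_\la,S,0)$. Since $\Phi$ is even and convex in $q$, Proposition \ref{approx} gives $\Phi_{qq}\geq0$ and, for $j=0,1$,
\[
|(t\p_t)^j\Phi_{qq}|\lesssim1,\qquad |(t\p_t)^j\kappa_0|\lesssim t^{-1/4}rR,\qquad |(t\p_t)^j\kappa_1|\lesssim t^{-1/8}r .
\]
Thus $\mathfrak z$ and $t^{-1/8}\mathfrak r$ are bounded forms with respect to $X_1$. This remains true when $t\p_t$ is applied to their coefficients. By Hardy's inequality $|r\nabla_z\phi|_2\leq|rD\nabla_z\phi|_2$. For small $t_0$ we conclude that
\[
\mathfrak q(\phi)+t^{-2}\|\phi\|^2\sim X^2 .
\]

\emph{Step 3: the $L^2$ bound.} Let $\beta=-2\la\la_t/R^2$ and $p=\phi_t-\beta\phi$. The operators
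\[
\p_t-\beta=R^{-2}\p_tR^2\qquad\text{and}\qquad A=R^{-2}(D-1)R^2
\]
commute, so $G_t=Ap+\beta G$. By Proposition \ref{approx}(b), we have $|\beta_t|\lesssim t^{-2}$ and $|D^i\p_z^\alpha\beta|\lesssim t^{-1-|\alpha|/8}$. Together with Step 1 and $\|\nabla_z\phi\|^2\leq\|\phi\|\|\Delta_z\phi\|\leq tX^2$, this yields
\[
|J(\beta G)|_2+X_1(\beta\phi)\lesssim X/t .
\]
Also $|\p_tS^2|\lesssim1/t$. It follows that $\frac d{dt}\mathfrak q(\phi)=2\mathfrak q(\phi,p)+O(X^2/t)$. From $\phi_{tt}=p_t+\beta p+(\beta_t+\beta^2)\phi$ and the equation we get
\[
\frac d{dt}\|p\|^2=2\langle F,p\rangle-2\mathfrak q(\phi,p)+O\big((\|p\|^2+X^2)/t\big).
\]
Hence $\mathcal G=\|p\|^2+\mathfrak q(\phi)+t^{-2}\|\phi\|^2$ satisfies $\mathcal G'\leq2C\mathcal G/t+2\|F\|\mathcal G^{1/2}$. For $M\geq C$ this gives
\begin{equation}\label{L2}
\|\phi(t)\|\lesssim\mathcal G^{1/2}\leq\int_{t_1}^t(t/\tau)^C\|F(\tau)\|\,d\tau\lesssim t^M .
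\end{equation}

\emph{Step 4: higher derivatives.} By Lemma \ref{red}, $v=\phi/r$ solves
\[
v_{tt}+\Delta^2v+a^{ij}\p_i\p_jv+b^i\p_iv+cv=F/r\qquad\text{on }\R^{d+2}.
\]
The coefficients are real and smooth, $a^{ij}=a^{ji}$, and each of their derivatives is $O(t^{-C})$. Put
\[
E_k=\sum_{|\alpha|\leq k}\int_{\R^{d+2}}\Big(|\p^\alpha v_t|^2+|\Delta\p^\alpha v|^2-a^{ij}\p_i\p^\alpha v\,\p_j\p^\alpha v\Big)\,d\tilde x\,dz .
\]
The terms of highest order cancel in $E_k'$, so that
\[
E_k'\lesssim\big(t^{-C}\|\phi\|_{k+1}+\|F\|_k\big)Y_k,\qquad Y_k^2\lesssim E_k+Ct^{-C}\|\phi\|_{k+1}^2 .
\]
Here the constants depend on $k$ but not on $M$. We use $\|\phi\|_{k+1}\leq\tau\|\phi\|_{k+2}+C\tau^{-k-1}\|\phi\|$, where $\tau$ is a small multiple of a high power of $t$. With a larger $C$ we obtain
\[
Y_k^2\lesssim E_k+Ct^{-C}\|\phi\|^2,\qquad E_k'\lesssim Y_k^2+t^{-C}\|\phi\|^2+\|F\|_k^2 .
\]
The claim now follows from \eqref{L2} and Gronwall's inequality.
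\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We verify the assumptions of Proposition \ref{trap}. For radial $v$ on $\R^6$, Hardy's inequality gives $\sum_{j=1}^3|D^jv|_2\lesssim\|v\|_{H^3}$. With Sobolev's embedding we get $|D^jv|_\infty\lesssim\|v\|_{H^4}$ for $j\leq2$. The function $\bar\theta_0-Q_{\la_0}$ is supported in $r\geq1$, and all its $D$-derivatives are $O(\la_0/r)$. By \eqref{ball}, the difference $\phi_0=\theta_0-Q_{\la_0}$ therefore satisfies
\begin{equation}\label{phi0}
\|H\phi_0\|+\|H^2\phi_0\|+|J\phi_0|_\infty+\sum_{j\leq2}|r^{-1}D^j\phi_0|_\infty\lesssim\la_0 .
\end{equation}
It follows that $|Jg(0)|_2\lesssim\la_0$. Since $\|\theta_1\|\lesssim\delta$, identity \eqref{bogid} gives the energy bound, that is, \eqref{near} with $C\delta$ in place of $\delta$.

With $S=\sin Q_{\la_0}$, formula \eqref{calE} yields
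\[
|\cE(\theta_0)-r^4H^2\phi_0|\lesssim(S+|J\phi_0|)^2(|J\phi_0|+|D^2\phi_0|)\lesssim\la_0r\big(S^2+\min(1,r^2)\big).
\]
Hence $\|w_t(0)\|=|r^{-2}\cE(\theta_0)|_2\lesssim1$. By \eqref{phi0} we have $|J\phi_0|\lesssim\la_0^2$ for $r\sim\la_0$, so that $\la(0)=\la_0(1+O(\la_0^2))$. Since $\bar\theta_1=-\chi(r/\delta)Z_{\la_0}$ and $\|H(\theta_1-\bar\theta_1)\|\lesssim\la_0$, equation \eqref{lap} gives $\la'(0)=-1+O(\la_0^2)$. The operator $A$ at scale $\la_0$ annihilates $Z_{\la_0}$, and passing to the scale $\la(0)$ changes $T$ and $DT$ by $O(\la_0^2)$. Therefore $|JG(0)|_2\lesssim\delta^{-1}$. For small $\la_0$ we get $N(0)\leq C\delta^{-1}\leq\la(0)^{-1/8}$, and Proposition \ref{trap} applies.

Since $\la>0$ and $\la'\leq-\frac12$, we have $t_*\leq2\la(0)\leq3\la_0$. By Lemma \ref{basic}, $\|\nabla u\|_{L^\infty}+\|u_t\|_{L^\infty}\lesssim\la^{-1}$. Thus Lemma \ref{lwp} forces $\la(t)\to0$ as $t\to t_*$. By \eqref{speed}, $-\la'$ has a limit $\kappa\in[\frac12,2]$, and so $\la(t)/(t_*-t)\to\kappa$. Now (i) follows from Lemma \ref{basic}.

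Finally $\|H\psi_t\|+\|\theta_{tt}\|\lesssim N\leq\la^{-1/4}$ is integrable up to $t_*$. Hence $\frac xr(\psi,\theta_t)$ converges in $\dot H^2\times L^2$. Since $\|H(Q_\la-Q_{\tilde\la})\|\lesssim|\log(\la/\tilde\la)|$, we may replace $\la(t)$ by $\kappa(t_*-t)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Theta+\phi_n$ be the solution of \eqref{eq} for which $\phi_n$ has zero Cauchy data at $t=1/n$. Fix $k\geq d$ and a large number $\nu$. As long as $Y_k(\phi_n)\leq t^\nu$, Proposition \ref{approx}(a) and \eqref{quad} give
\[
\|\cP'(\Theta)\phi_n\|_k\leq C_{k,\nu}\,t^{2\nu-C_k'},
\]
where $C'_k$ does not depend on $\nu$. Proposition \ref{linear} then yields $Y_k(\phi_n)\leq C_kC_{k,\nu}t^{2\nu-C_k'-C_k}$. If $\nu>C_k+C_k'$, this is at most $\frac12t^\nu$ for $t\leq t_{k,\nu}$, with $t_{k,\nu}>0$ independent of $n$. By continuity and Lemma \ref{lwp}, $\phi_n$ exists on $[1/n,t_{k,\nu}]$ and satisfies $Y_k(\phi_n)\leq t^\nu$ there.

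Let $t_*$ be one of the times $t_{d,\nu}$. By the bounds just proved and Lemma \ref{lwp}, each $Y_k(\phi_n)$ is bounded on compact subsets of $(0,t_*]$, uniformly in $n$. By the equation, so are the Sobolev norms of all time derivatives. A subsequence therefore converges in $C^\infty_{loc}$ to some $\phi\in C^\infty((0,t_*],\cH^\infty)$ with $\cP(\Theta+\phi)=0$. As $t\to0$ we have $Y_k(\phi)=O(t^\nu)$ for all $k$ and $\nu$. Using the equation again, all space-time derivatives of $\phi$ are $O(t^\nu)$.

Hence $\Theta+\phi$ extends smoothly to $t=0$ away from $\Sigma$, and it has the limit stated in Proposition \ref{approx}(d). The map $u(t)=U[(\Theta+\phi)(t_*-t)]$ has all the asserted properties.
\end{proof}

\appendix
\section{The inner and the outer model problem}\label{app}

A smooth function $F$ on $\R$ is a \emph{symbol of order} $k$ if $|\p_y^iF|\lesssim(1+|y|)^{k-i}$ for all $i$.

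\begin{Lemma}\label{inner}
There is a continuous linear map $F\mapsto\phi$ from odd symbols of order $-6$ to odd symbols of order $1$ such that $y^{-4}\cL_1\phi=F$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the smooth even solution of $(D^2+6D)\gamma=4S^2\gamma$ with $\gamma(0)=1$. For $y>0$ we have $D\gamma=4y^{-6}\int_0^yS^2\gamma\,y'^5\,dy'$. So $\gamma$ is increasing and $D\log\gamma\lesssim S^2$. Hence $\gamma\sim1$, and $\gamma$ is a symbol of order $0$. The function $\Gamma=y^3\gamma$ solves $B\Gamma=0$. With all integrals taken with respect to $dy/y$, we put
\[
h=-\frac1S\int_0^ySy^4F,\qquad g=\Gamma\int_y^\infty\frac1{\Gamma^2}\int_0^{y'}\Gamma h,\qquad \phi=S\int_0^y\frac gS .
\]
Then $A^*h=y^4F$, $Bg=h$ and $A\phi=g$. All three functions extend to smooth odd functions, with $h=O(y^5)$ and $g=O(y^3)$ at the origin. At infinity the formulas show successively that they are symbols of order $1$. The claim follows from \eqref{fact}.
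\end{proof}

In the outer problem the bubble is replaced by a point source. Its strength is chosen so that the solution contains no term linear in $r$ at the axis.

\begin{Lemma}\label{outer}
Let $F\in\cA^{\mu,-2}$ with $\mu\geq0$. There are $a(s,z)$ satisfying \eqref{aord} and a smooth function $e$ on $\{r>0,\ s\geq0,\ \sigma\leq1\}$ such that
\[
(\p_s^2+H_0^2)(\chi_1a/r+e)=F\quad\text{for }r>0,\ \sigma\leq\tfrac12,
\]
and $|\p_s^jD^i\p_z^\alpha e|\lesssim\sigma^{\mu-2j-\eps}r^2$ for all $i,j,\alpha$ and $\eps>0$.
\end{Lemma}

\begin{proof}
We divide by $r$ and work with radial functions on $\R^6$ and the operator $P=\p_s^2+\Delta^2$. Here $r^4\Delta^2=(D+4)(D+2)D(D-2)$. We write $v=O_*(r^\beta)$ if $\p_s^jD^iv=O(r^\beta)$ on bounded sets for all $i,j$. In the first three steps, $G=O_*(r^{-3})$ is a function on $s\geq0$ supported in $\frac12\leq\sigma\leq2$. For a source that vanishes for $s\geq4$, we denote by $\cI$ the solution operator of $P$ with zero data at $s=4$, that is,
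\[
\widehat{\cI G}(s,\xi)=\int_0^\infty\frac{\sin(\tau|\xi|^2)}{|\xi|^2}\hat G(s+\tau,\xi)\,d\tau .
\]
It maps smooth compactly supported sources to functions that are smooth in $s\geq0$ with values in the Schwartz space. We call such functions \emph{regular}. A radial regular function is smooth in $(s,r^2)$.

\emph{Step 1: the structure of $\cI G$.} On $r\leq\frac14$ we solve $\Delta^2v_0=G$ and $\Delta^2v_{n+1}=-\p_s^2v_n$ with $v_n=O_*(r^{4n+1})$. To do so we invert each first order factor by integrating from $r=0$. The only exception is the factor $D-2$ for $v_0$, where we integrate from $r=\frac14$. All $v_n$ vanish for $s\leq\frac3{16}$ and for $s\geq4$.

Let $v^\flat=\sum\chi(r/r_n)v_n$, where $r_n\leq\frac18$ tends to zero sufficiently fast. Then $Pv^\flat-G$ vanishes to infinite order at $r=0$, so it is smooth and compactly supported. As $v^\flat=O_*(r)$, no distribution supported at $r=0$ arises. Hence $\cI G-v^\flat$ is regular.

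\emph{Step 2: the point source.} Let $a$ be smooth on $[0,\infty)$ and zero for $s\geq4$. Let $\delta_0$ be the Dirac mass in $\R^6$ and put $v_a=16\pi^3\cI(a\delta_0)$. The function $\Gamma_0=r^{-2}$ satisfies $\Delta^2\Gamma_0=16\pi^3\delta_0$. For $n\geq1$ there are $\Gamma_n=r^{4n-2}(\alpha_n\log r+\beta_n)$ with $\Delta^2\Gamma_n=\Gamma_{n-1}$. We sum the series $\sum(-1)^na^{(2n)}\Gamma_n$ with cut-offs as in Step 1, and the result differs from $v_a$ by a regular function. Thus
\[
v_a=a(s)r^{-2}+c(s)+r^2\big(A_1(s,r^2)\log r+A_2(s,r^2)\big)
\]
with smooth $c,A_1,A_2$. An integration by parts shows that the Fourier transform of $v_a-ar^{-2}$ is
\[
16\pi^3|\xi|^{-4}\int_0^\infty\cos(\tau|\xi|^2)a'(s+\tau)\,d\tau .
\]
This is $O(|\xi|^{-4}(1+|\xi|)^{-4})$ and hence integrable. Since $|\Sp^5|=\pi^3$, Fourier inversion gives
\[
c(s)=\frac18\int_0^\infty\!\!\int_0^\infty\cos(\tau h)\,a'(s+\tau)\,d\tau\,dh=\frac\pi{16}a'(s).
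\]

We now choose $a(s)=\frac{16}\pi\int_s^\infty(\cI G)(s',0)\,ds'$ and put $v=\cI G+v_a$. Then $Pv=G$ for $r>0$, and the constant terms at $r=0$ cancel. So $v=ar^{-2}+O_*(r)$. Moreover $v$ vanishes for $s\geq4$ and decreases rapidly, with all derivatives, as $r\to\infty$. For $\sigma\leq\frac14$ we have $v^\flat=0$, and hence
\begin{equation}\label{local}
v=a(s)r^{-2}+r^2\big(A_1(s,r^2)\log r+A_3(s,r^2)\big)
\end{equation}
with a smooth $A_3$. The map $G\mapsto(a,v)$ is linear. The radii $r_n$ can be chosen uniformly when $G$ ranges over a bounded set, so all bounds are uniform on such sets.

\emph{Step 3: subtraction of the Taylor polynomial.} Expanding $a,A_1,A_3$ in \eqref{local} gives an asymptotic series as $\sigma\to0$. Its terms are
\[
v^{(2n)}=a_ns^{n+1}r^{-2}+r^2\big(p_n(s,r^2)\log r+q_n(s,r^2)\big),\qquad n\geq-1,
\]
where $p_n,q_n$ are homogeneous polynomials of degree $n-1$, equal to zero for $n\leq0$. The series may be differentiated, and $Pv=0$ for $r>0$ and small $\sigma$. Comparing homogeneities, we see that $Pv^{(2n)}=0$ for $r>0$.

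Let $n_-<\mu+1\leq n_+$ be consecutive even integers and put $\tilde v=v-\sum_{2n\leq n_-}v^{(2n)}$. Let $\tilde a$ be the corresponding Taylor remainder of $a$, and write $\tilde v=\chi_1\tilde ar^{-2}+\tilde e$. Then $P\tilde v=G$ for $r>0$, and everywhere
\begin{equation}\label{unit}
|\p_s^j\tilde a|\lesssim s^{1-j}\Omega(\sqrt s),\qquad |\p_s^jD^i\tilde e|\lesssim r\sigma^{-1-2j}\Omega(\sigma),
\end{equation}
where $\Omega(\sigma)=(1+|\log\sigma|)\min(\sigma^{n_-},\sigma^{n_+})$. For $\sigma\leq\frac14$ this is Taylor's theorem applied to \eqref{local}. For $\sigma\geq\frac14$ it follows from Step 2 and the form of the $v^{(2n)}$. In both cases we use $r|\log r|\lesssim\sigma(1+|\log\sigma|)$ and the fact that $r\sim\sigma$ where $\chi_1\neq1$.

\emph{Step 4: summation.} With a dyadic partition of unity in $\sigma$ we write $F/r=\sum_{k\geq1}F_k$ on $\sigma\leq\frac12$, where $F_k$ is supported in $2^{-k-1}\leq\sigma\leq2^{-k+1}$. The functions $G_k=2^{-4k}F_k(4^{-k}s,2^{-k}r,z)$ and their $z$-derivatives satisfy the assumptions on $G$, with constants $O(2^{-k(\mu+1-\eps)})$. Let $\tilde a_k,\tilde e_k$ be given by Step 3. Since the construction is linear and bounded, it commutes with $\p_z$. We set
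\[
a=\sum_k4^{-k}\tilde a_k(4^ks,z),\qquad e=r\sum_k\tilde e_k(4^ks,2^kr,z).
\]
For small $\eps>0$ we have $n_-<\mu+1-\eps<n_+$, and therefore
\[
\sum_k2^{-k(\mu+1-\eps)}\Omega(2^k\sigma)\lesssim\sigma^{\mu+1-\eps}.
\]
By \eqref{unit}, both series converge with all derivatives and satisfy the claimed bounds. The equation holds because $\chi_1$ is invariant under the rescaling.
\end{proof}

\end{document}
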